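# Sharp Besov regularity of Birkhoff sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotta-Ragazzo and Smania proved that the distribution $u=\sum_{j\ge0}R\circ f^j$ of an exponentially mixing volume-preserving map has Besov regularity zero, up to a logarithmic loss. We remove this loss in $L^2$ for every volume-preserving Anosov diffeomorphism and, with a weight independent of the scale, for nonuniformly hyperbolic maps. For Anosov maps we find the optimal locally uniform logarithmic exponent in every $L^p$, $2\le p\le\infty$. We prove Zygmund regularity for all Hölder observables when the unstable bundle is quasiconformal, and for all ergodic toral automorphisms. Zygmund regularity fails for some smooth Anosov diffeomorphisms of $\mathbb T^4$.

## 1. Introduction

### Setting

Let $M$ be a closed connected $d$-dimensional Riemannian manifold with volume $\mu$, $\mu(M)=1$. Let $f$ be a $C^2$ diffeomorphism preserving $\mu$. Write $Ug=g\circ f$ and $\langle g,h\rangle=\int gh\,d\mu$. Throughout we assume exponential mixing: for some $\theta<1$,

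$$|\langle U^jg,h\rangle|\le C\theta^j\|g\|_{C^1}\|h\|_{C^1}\qquad\Big(j\ge0,\ \int g\,d\mu=0\Big).\tag{EM}$$

By mollification, (EM) also holds with any Hölder norms, for other $C,\theta$.

Fix $0<\beta<1$ and a real $R\in C^\beta(M)$ of mean zero. Put

$$S_m=\sum_{j=0}^{m-1}U^jR,\qquad u=\sum_{j\ge0}U^jR,\qquad \sigma^2=\sum_{j\in\mathbb Z}\langle U^jR,R\rangle .$$

By (EM), $u$ is a bounded functional on every Hölder space, $u-Uu=R$, and

$$\|S_m\|_2^2=m\sigma^2+O(\|R\|_{C^\beta}^2).\tag{1}$$

In particular $u\in L^2$ if $\sigma=0$. Backward sums are covered by replacing $f$ with $f^{-1}$.

Cover $M$ by finitely many coordinate balls $V_a$, relatively compact in charts in which $\mu$ is Lebesgue measure. Choose $\chi_a\in C_c^\infty(V_a)$ with $\sum\chi_a^2=1$. Let $\Delta_\ell$, $\ell\ge0$, be the Littlewood–Paley blocks on $\mathbb R^d$, and set

$$b_{\ell,p}=\sum_a\|\Delta_\ell(\chi_au)\|_{L^p(\mathbb R^d)}.$$

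Then $u\in B^{0,-\gamma}_{p,\infty}$ means $b_{\ell,p}=O((1+\ell)^\gamma)$. For $\gamma=0$ this space is $B^0_{p,\infty}$, and $B^0_{\infty,\infty}$ is the Zygmund class $\Lambda^0$. Bounds of the form $O(\ell^\gamma)$ or $o(\ell^\gamma)$ do not depend on the choices made. On a torus we may use periodic blocks instead.

### Previous results

Grotta-Ragazzo and Smania [GS, Theorems A and B] proved the following.

* Exponential decay of correlations implies $b_{\ell,\infty}=O(\ell)$, even for measurable $f$ and bounded $R$.
* If $f$ is a hyperbolic *linear* automorphism of $\mathbb T^d$ and $R\in C^s$ with $s>d/2$, then $u\in\Lambda^0$.

They left the nonlinear Anosov case open [GS, §4]. For expanding circle maps, Zygmund regularity is known [dLS]; see [MS] for recent one-dimensional work.

For smooth Anosov flows, microlocal methods give $H^{-s}$ regularity for all $s>0$ [G]. Radial estimates in Besov and Zygmund spaces are proved in [W, GBL]. Our $L^2$ upper bound, in the smooth Anosov case, is akin to the endpoint estimates of [W].

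The sum $u$ is also the steady state of a forced passive scalar, for which Batchelor's law predicts energy of order one per octave. With random forcing, a cumulative law is proved in [BBP], lower bounds on annuli in [CR], and a shell law for perturbed cat maps in [BH]. With deterministic forcing, [LM, BC] prove the cumulative law, corresponding to $\sum_{k\le\ell}b_{k,2}^2\asymp\ell$, for particular strong shear flows. Those flows are nonsmooth or random and lie outside our setting. A cumulative law gives only $O(\sqrt\ell)$ for a single block.

### New results

Let $T_xM=E^s_x\oplus E^c_x\oplus E^u_x$ be the Oseledets splitting into negative, zero and positive exponents, with projections $\pi^s_x,\pi^c_x,\pi^u_x$. The function

$$K(x)=1+\sup_{j\ge0}\,(1+j)^2\big(\|Df^j\pi^s_x\|+\|Df^{-j}\pi^u_x\|\big)$$

is finite almost everywhere. Consider the following hypothesis.

**(H)** The bundle $E^c$ is zero, or agrees almost everywhere with a $C^1$ subbundle on which $\|Df^j\|\le C_\varepsilon e^{\varepsilon|j|}$ for every $\varepsilon>0$.

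For Anosov diffeomorphisms, time-one maps of smooth Anosov flows, and toral automorphisms, (H) holds and $K$ is bounded. On surfaces (H) is automatic. Indeed, (EM) implies the Bernoulli property [DKR], hence positive entropy, hence nonzero exponents.

**Theorem 1.** *Assume (EM) and (H). There are $C>0$ and $m_0\in\mathbb N$, independent of $R$, such that for all $2\le p\le\infty$, $\ell\ge1$ and $a$,*

$$\|K^{-1}\Delta_\ell(\chi_au)\|_{L^p(V_a)}\le C\ell^{-1/p}\big(\|S_{m_0\ell}\|_p+\|R\|_{C^\beta}\big).$$

*In particular, by (1),*

$$\|K^{-1}\Delta_\ell(\chi_au)\|_{L^2(V_a)}\le C\big(\sigma+\ell^{-1/2}\|R\|_{C^\beta}\big).$$

Thus the blocks are bounded in $L^2$ outside a set of arbitrarily small measure, which depends on neither $\ell$ nor $R$.

**Theorem 2.**

(a) *Assume (EM) and (H), with $K$ bounded. Then $u\in B^0_{2,\infty}$. There are $c,C,J>0$, independent of $R$, such that if $\sigma>0$ then*
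$$c\sigma\le\sum_{|k-\ell|\le J}b_{k,2}\le C\sigma\qquad\text{for all large }\ell.$$

(b) *If $f$ is Anosov and $2\le p<\infty$, then*
$$b_{\ell,p}\le C_p(1+\ell)^{\frac12-\frac1p}\|R\|_{C^\beta}.$$
*Among smooth maps, $C_p$ is locally uniform in $f$ for the $C^\infty$ topology.*

Part (a) is Batchelor's law on shells of bounded ratio, with deterministic forcing.

**Theorem 3.** *For every $\beta\in(0,1)$ we have $\|u\|_{\Lambda^0}\le C\|R\|_{C^\beta}$ in each of the following cases.*

(a) *$f$ is Anosov and $\sup_{x,\,j\ge0}\|Df^j|_{E^u_x}\|\,\|(Df^j|_{E^u_x})^{-1}\|<\infty$. This holds whenever $\dim E^u=1$, so in particular on surfaces.*

(b) *$f$ is any ergodic automorphism of $\mathbb T^d$.*

By Theorem 2(a), the blocks do not tend to zero when $\sigma>0$, so these bounds are optimal.

**Theorem 4.** *Let $B=\begin{pmatrix}5&3\\3&2\end{pmatrix}$. On $\mathbb T^2\times\mathbb T^2$ let $L(x,y)=(B^2x,By)$ and $R(x,y)=\sin2\pi y_1$. Let $\mathcal U$ be any $C^\infty$ neighbourhood of $L$ in the volume-preserving Anosov diffeomorphisms.*

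(a) *Some $f\in\mathcal U$ satisfies $\limsup_\ell b_{\ell,\infty}/\ell>0$.*

(b) *For $2<p<\infty$,*
$$\limsup_{\ell\to\infty}\ \ell^{\frac1p-\frac12}\sup_{f\in\mathcal U}b_{\ell,p}>0.$$

So Theorem B of [GS] does not extend to all Anosov diffeomorphisms, and their $L^\infty$ bound $O(\ell)$ is attained by smooth data. Products with hyperbolic automorphisms give such examples for every value $\dim E^u\ge2$.

Part (b) shows that the exponent in Theorem 2(b) is optimal among estimates that are locally uniform in $f$. We do not claim that a single $f$ attains it.

**Notation.** In the upper bounds we normalize $\|R\|_{C^\beta}=1$. Write $\Phi_r(x)=r^{-d}\Phi(x/r)$. For $\ell\ge1$, $\Delta_\ell$ is convolution with $\Psi_{2^{-\ell}}$, where $\Psi$ is a real even Schwartz function. Since $\hat\Psi$ vanishes near $0$, we can write $\Psi=\sum_i\partial_i\Theta^i$ with $\Theta^i$ real and Schwartz.

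## 2. Proof of Theorem 1

A test function of frequency $2^\ell$ has almost the same pairing with $u$ as each of its first $\varepsilon\ell$ iterates. We split it into pieces whose iterates are almost orthogonal, and then average over the iterates.

Fix a chart $V=V_a$, and write $\chi=\chi_a$ and $r=2^{-\ell}$. Let $p'$ be conjugate to $p$, and let $g\in L^{p'}(V)$ have norm one. By duality, we must bound $\langle u,\chi\,\Psi_r*(g/K)\rangle$. Errors of size $O(\ell r^c)$ with $c>0$ are acceptable, since they are $O(1/\ell)$.

**Step 1: splitting.** For $1\le i\le d$ and $\bullet\in\{s,c,u\}$, define

$$v(x)=K(x)^{-1}\pi^\bullet_xe_i,\qquad X=r\chi\,\Theta^i_r*(gv),\qquad T_{i,\bullet}\,g=\operatorname{div}X .$$

The field $v$ is measurable and bounded, and $X$ is smooth and compactly supported in $V$. The three projections sum to the identity, so

$$\chi\,\Psi_r*(g/K)=\sum_{i,\bullet}T_{i,\bullet}\,g+E,\qquad E=-r\sum_i\partial_i\chi\cdot\Theta^i_r*(g/K).$$

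Write $T=T_{i,\bullet}$. For $1\le t\le2$, Young's inequality gives

$$r^{-1}\|X\|_t+\|Tg\|_t+r\|\nabla Tg\|_t\le C\|g\|_t.\tag{2}$$

Also $\|E\|_1\le Cr$ and $\|Tg\|_{C^1}+\|E\|_{C^1}\le Cr^{-d-1}$.

By (EM), we can fix $m_0$ so that

$$|\langle u-S_{m_0\ell},\phi\rangle|\le Cr^{d+3}\|\phi\|_{C^1}\qquad(\phi\in C^1).\tag{3}$$

Hence $|\langle u,E\rangle|\le C\ell r$.

**Step 2: almost orthogonality.** Since $f$ is $C^2$, there is $\Gamma\ge2$ such that $\|Df^j\|\le\Gamma^{|j|}$ and

$$|Df^j(y)w|\le|Df^j(x)w|+C\Gamma^{|j|}|x-y|\,|w|$$

for $x,y\in V$, $w\in\mathbb R^d$ and $j\in\mathbb Z$.

Let $\bullet=s$, $j\ge0$, and for the moment $g\in L^2(V)$. The definition of $K$ gives $|Df^j(x)v(x)|\le C(1+j)^{-2}$. Therefore

$$|Df^j(y)X(y)|\le Cr\int|\Theta^i_r(y-x)|\,\big((1+j)^{-2}+\Gamma^j|x-y|\big)\,|g(x)|\,dx.$$

Integrate by parts, then use the invariance of $\mu$, Young's inequality and (2):

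$$|\langle Tg,U^jTg\rangle|\le\|Df^jX\|_2\,\|\nabla Tg\|_2\le C\big((1+j)^{-2}+\Gamma^jr\big)\|g\|_2^2.\tag{4}$$

The left side is even in $j$. So the same argument with $f^{-j}$ proves (4) for $\bullet=u$.

Let $n=\lceil\varepsilon\ell\rceil$, where $\Gamma^\varepsilon=\sqrt2$. Then $\Gamma^n\le Cr^{-1/2}$. Put

$$\bar Tg=\frac1n\sum_{j=0}^{n-1}U^{-j}Tg.$$

Expanding the square and using (4) gives $\|\bar T\|_{L^2\to L^2}\le Cn^{-1/2}$. By (2), $\|\bar T\|_{L^1\to L^1}\le C$. The Riesz–Thorin theorem now gives

$$\|\bar T\|_{L^{p'}\to L^{p'}}\le Cn^{-1/p}\qquad(\bullet=s,u).\tag{5}$$

**Step 3: almost invariance.** Mollifying $h\in C^\beta$ at scale $r$ and using (2) with $t=1$ gives $|\langle h,Tg\rangle|\le Cr^\beta\|h\|_{C^\beta}$. Thus, for $0\le j<n$,

$$|\langle u,Tg-U^{-j}Tg\rangle|=|\langle S_j,Tg\rangle|\le C(\Gamma^nr)^\beta\le Cr^{\beta/2}.$$

Average over $j$. Since $\|\bar Tg\|_{C^1}\le Cr^{-d-2}$, estimates (3) and (5) yield, for $\bullet=s,u$,

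$$|\langle u,Tg\rangle|\le|\langle S_{m_0\ell},\bar Tg\rangle|+Cr^{\beta/2}\le C\ell^{-1/p}\|S_{m_0\ell}\|_p+Cr^{\beta/2}.$$

**Step 4: the neutral part.** Let $\bullet=c$. Let $\Pi(y)$ be the orthogonal projection onto the $C^1$ bundle in (H), and set $Y=\Pi X$. Then

$$\operatorname{div}(X-Y)=\operatorname{tr}\big((I-\Pi)DX\big)+O(|X|).$$

For almost every $x$ we have $|(I-\Pi(y))v(x)|\le C|x-y|$. Differentiating the integral that defines $X$ therefore gives $\|\operatorname{div}(X-Y)\|_1\le Cr$. Also $\|Y\|_1\le Cr$ and $\|\operatorname{div}Y\|_1\le C$.

Choose $R'$ with $\|R-R'\|_\infty\le Cr^{\beta/2}$ and $\|R'\|_{C^1}\le Cr^{-1/2}$. By (H), $\|Df^j|_{E^c}\|\le Cr^{-1/4}$ for $0\le j<m_0\ell$. For these $j$,

$$|\langle U^jR,Tg\rangle|\le Cr+Cr^{\beta/2}+\|R'\|_{C^1}\|Df^jY\|_1\le Cr^{\beta/4}.$$

By (3), $|\langle u,Tg\rangle|\le C\ell r^{\beta/4}$. Summing over $i$ and $\bullet$ proves the theorem. ∎

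## 3. Proof of Theorem 2(a)

The support of $\chi_a$ has positive distance from $\mathbb R^d\setminus V_a$, and $u$ is bounded on $C^1$. Since $\Psi$ is Schwartz, the $L^p$ norm of $\Delta_\ell(\chi_au)$ outside $V_a$ is $O(2^{-\ell})$. So when $K$ is bounded, Theorem 1 gives

$$b_{\ell,p}\le C\ell^{-1/p}\big(\|S_{m_0\ell}\|_p+\|R\|_{C^\beta}\big).\tag{6}$$

Write $b_k=b_{k,2}$. By (1) and (6), $(b_k)$ is bounded and $\limsup b_k\le C\sigma$. This proves the upper bound.

For the lower bound we use an energy flux argument in the tradition of [CET, BBP]. Let $\triangle$ be the Laplacian, $r=2^{-\ell}$, and

$$P=(1-r^2\triangle)^{-1},\qquad Q=P-U^{-1}PU.$$

The operators $U^{\pm1}$ are bounded on $H^{1}$ and $H^{-1}$. Hence $Q:H^{-1}\to H^1$ is bounded and symmetric. The spectral theorem gives $\|(I-P)h\|_2\le r\|h\|_{H^1}$ and $\|Ph\|_2\le r^{-1}\|h\|_{H^{-1}}$. Therefore

$$\|Qh\|_2\le C\min\big(r\|h\|_{H^1},\,r^{-1}\|h\|_{H^{-1}}\big).\tag{7}$$

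Take $0<s<\beta$. Then $u\in H^{-s}$ because $(b_k)$ is bounded, and $PR\to R$ in $H^s$ as $\ell\to\infty$. The Sobolev pairing $\langle u,R\rangle$ equals $\sum_{j\ge0}\langle U^jR,R\rangle$, as one sees by approximating $R$ by smooth functions in $C^{\beta'}$, $s<\beta'<\beta$. Since $Uu=u-R$,

$$\langle Qu,u\rangle=2\langle u,PR\rangle-\langle PR,R\rangle\longrightarrow\sigma^2.\tag{8}$$

Put $u_k=\sum_a\chi_a\Delta_k(\chi_au)$. Then $\|u_k\|_{H^t}\le C2^{tk}b_k$ for $t=-1,0,1$, and $u=\sum u_k$ in $H^{-1}$. By (7) and symmetry,

$$|\langle Qu_k,u_{k'}\rangle|\le C\,2^{-\max(|k-\ell|,|k'-\ell|)}\,b_kb_{k'}.$$

Summing over $k,k'$ and using (8), we get

$$\sigma\le C\liminf_{\ell\to\infty}\sum_k2^{-|k-\ell|/2}b_k.$$

In the limit, the terms with $|k-\ell|>J$ contribute at most $C2^{-J/2}\sigma$. For $J$ large and independent of $R$, they can be absorbed on the left. ∎

## 4. Anosov diffeomorphisms

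We use the following standard facts about a $C^2$ volume-preserving Anosov diffeomorphism [Bo; Ma, Ch. III].

* It satisfies (EM), and $E^s,E^u$ are Hölder.
* Its local stable and unstable manifolds are uniformly $C^2$.
* Local stable and unstable holonomies between $C^2$ transversals are Hölder and absolutely continuous, with Jacobians given by the usual infinite product.

For smooth maps, all these constants and $\sup K$ are locally uniform in the $C^\infty$ topology. For (EM) this follows from the spectral stability in [GL, §2]. The constants in the next two lemmas are then locally uniform too. Both lemmas are standard, and we include proofs to exhibit this uniformity.

Let $d_u=\dim E^u$, and let $\mathbb B$ be the unit ball of $\mathbb R^{d_u}$. Call $\gamma:\mathbb B\to M$ *$H$-admissible* if $\|\gamma\|_{C^2}\le H$ and $|\pi^uD\gamma(s)w|\ge|w|/H$ for all $s,w$.

**Lemma 5.** *Given $H$ and $\alpha>0$, there are $C$ and $\theta<1$ such that*
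$$\Big|\int\rho(s)R(f^j\gamma(s))\,ds\Big|\le C\theta^j\|\rho\|_{C^\alpha}\|R\|_{C^\beta}$$
*for all $j\ge0$, all $H$-admissible $\gamma$, and all $\rho$ supported in $\frac12\mathbb B$.*

*Proof.* By a partition of unity, we may assume that $\rho$ is supported in a ball $D$ whose radius is small in terms of $H$ and $f$. Work in a chart, and let $F$ be the stable space at the image of the centre of $D$. For small $t\in F$, the discs $W_t=\gamma(2D)+t$ foliate an open set and are uniformly transverse to $E^s$. The coordinates $(s,t)$ on this set are uniformly $C^2$.

Let $h_t:\gamma(D)\to W_t$ be the stable holonomy. Let $\zeta$ be a smooth probability density on sufficiently small $t$. Define $\phi$ by

$$\phi\,\mu=\int\zeta(t)\,(h_t\circ\gamma)_*(\rho\,ds)\,dt.$$

The projection onto $W_0$ along stable leaves is Hölder. Its Jacobian along $W_t$ is jointly Hölder in $(s,t)$. Indeed, in the product formula the logarithm of the $j$th factor has exponentially small supremum and at most exponentially large Hölder norm, so the series converges in some Hölder norm. Hence $\|\phi\|_{C^{\alpha'}}\le C\|\rho\|_{C^\alpha}$ for some $\alpha'>0$.

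By contraction along stable leaves, the integral in the lemma differs from $\langle U^jR,\phi\rangle$ by at most $C\theta^j\|\rho\|_\infty\|R\|_{C^\beta}$. Now apply (EM). ∎

**Lemma 6.** *For $p<\infty$, $\|S_m\|_p\le C_p\sqrt m\,\|R\|_{C^\beta}$.*

*Proof.* We use induction on even $p$. The case $p=2$ is (1).

By absolute continuity and a partition of unity, $\mu=\int(\gamma_\omega)_*(\rho_\omega\,ds)\,d\omega$. Here the $\gamma_\omega$ are uniformly admissible parametrizations of local unstable discs, the $\rho_\omega$ are uniformly Hölder and supported in $\frac12\mathbb B$, and $\int(\gamma_\omega)_*(ds)\,d\omega\le C\mu$.

The function $G_k=U^{-k}S_k=\sum_{i=1}^kU^{-i}R$ has uniformly bounded Hölder seminorm on these discs. So on each disc, $F_k=(G_k+R)^{p-1}-G_k^{p-1}$ has Hölder norm at most $C\inf(1+|G_k|)^{p-2}$. Lemma 5 gives, for $k<i$,

$$|\langle F_k,U^{i-k}R\rangle|\le C\theta^{i-k}\int(1+|S_k|)^{p-2}\,d\mu.$$

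Since $S_i^{p-1}=\sum_{k<i}U^kF_k$, the induction hypothesis yields

$$\int(S_{i+1}^p-S_i^p)\,d\mu\le p\langle S_i^{p-1},U^iR\rangle+C\int(1+|S_i|)^{p-2}d\mu\le C(1+i)^{p/2-1}.$$

Sum over $i<m$. ∎

**Proof of Theorem 2(b).** Combine (6) with Lemma 6. When $E^c=0$, the constants in (6) depend on $f$ only through (EM), $\sup K$ and the $C^2$ norms of $f^{\pm1}$. They are therefore locally uniform. ∎

**Proof of Theorem 3(a).** Let $a_j(y)=|\det Df^j|_{E^u_y}|^{1/d_u}$. This is a multiplicative cocycle, $\log a_1$ is Hölder, and $a_j\ge c\kappa^j$ for some $\kappa>1$. The hypothesis gives

$$\|Df^j(y)\|\le Ca_j(y),\qquad|\pi^uDf^j(y)w|\ge c\,a_j(y)|\pi^uw|.\tag{9}$$

Fix a small $\varepsilon_0>0$. For $x\in M$ and $r<\varepsilon_0$, let $n\geq 0$ be least with $ra_n(x)\ge\varepsilon_0$. Then $n\le C\log(1/r)$. We claim that for $y\in B(x,r)$ and $0\le j\le n$,

$$\frac12\le\frac{a_j(y)}{a_j(x)}\le2,\qquad\operatorname{diam}f^jB(x,r)\le Cra_j(x)\le C\varepsilon_0\kappa^{j-n}.\tag{10}$$

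By (9), the first assertion at time $j$ implies the second at time $j$. The second at all earlier times gives $|\log(a_j(y)/a_j(x))|\le C\varepsilon_0^\alpha$, where $\alpha$ is a Hölder exponent of $\log a_1$. So (10) follows by induction if $\varepsilon_0$ is small.

Let $c_0>0$ be a small constant, chosen below. We show that $|\langle u,\phi\rangle|\le C$ whenever

$$\operatorname{supp}\phi\subset B(x,c_0r),\qquad\|\phi\|_\infty+r\|\nabla\phi\|_\infty\le r^{-d},\qquad\Big|\int\phi\,d\mu\Big|\le r.\tag{11}$$

For the times before $n$, (10) gives

$$\sum_{j<n}|\langle U^jR,\phi\rangle|\le nr+C\sum_{j<n}\kappa^{\beta(j-n)}\le C.$$

For later times, use coordinates $y=x+c_1r(s+t)$ in a chart, with $s,t$ in the unit balls of $E^u_x,E^s_x$. Choose $c_1$ so that these points lie in $B(x,r)$. Then choose $c_0$ so that $\phi$ is supported in $|s|,|t|<\frac12$. Put $\gamma_t(s)=f^n(x+c_1r(s+t))$.

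By (9), (10) and the continuity of $\pi^u$, we have $\|D\gamma_t\|\le C$ and $|\pi^uD\gamma_tw|\ge c|w|$. The chain rule gives

$$\|D^2\gamma_t\|\le C\sum_{i\le n}\frac{a_n(x)}{a_i(x)}\big(ra_i(x)\big)^2\le C.$$

So the $\gamma_t$ are uniformly admissible. Lemma 5 and integration in $t$ give $|\langle U^{n+j}R,\phi\rangle|\le C\theta^j$. Hence $|\langle u,\phi\rangle|\le C$.

Finally, choose $\omega\in C_c^\infty(\mathbb R^d)$ with $\sum_{z\in\mathbb Z^d}\omega(\cdot-z)=1$. Then

$$\Psi=\sum_z\Psi^z,\qquad \Psi^z=\sum_i\partial_i\big(\omega(\cdot-z)\Theta^i\big).$$

Each $\Psi^z$ has mean zero and support of bounded diameter, and its $C^1$ norm decays rapidly in $z$. For any $x_0\in\mathbb R^d$, the function $\chi_a\Psi^z_{2^{-\ell}}(x_0-\cdot)$ is therefore $O((1+|z|)^{-d-1})$ times a function satisfying (11), with $r=C2^{-\ell}$. Summing over $z$ bounds $b_{\ell,\infty}$ for large $\ell$. The finitely many remaining blocks are bounded by (EM). ∎

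## 5. Proof of Theorem 3(b)

Let $A\in GL_d(\mathbb Z)$ be the transpose of the matrix of $f$. Ergodicity means that no eigenvalue of $A$ is a root of unity. The next lemma uses the Diophantine argument behind Katznelson's lemma [Ka].

**Lemma 7.** *There is $C$ with the following property. For each $\xi\in\mathbb Z^d\setminus\{0\}$ there are an eigenvalue $\lambda$ with $|\lambda|>1$ and an integer $0\le s<d$ such that*
$$(2|\xi|)^{-C}\le\frac{|A^j\xi|}{j^s|\lambda|^j}\le(2|\xi|)^C\qquad(j\ge1).$$

*Proof.* Let $P_\lambda$ be the spectral projections of $A$, and put $N_{\lambda,i}=(\lambda^{-1}A-I)^iP_\lambda$. Then

$$A^j=\sum_\lambda\sum_{i<d}\binom ji\lambda^jN_{\lambda,i}.$$

The entries of the $N_{\lambda,i}$ lie in a fixed number field. Clearing denominators and taking field norms shows that $N_{\lambda,i}\xi$ is either zero or of length at least $(2|\xi|)^{-C}$.

The set $\{\lambda:P_\lambda\xi\ne0\}$ is nonempty and Galois invariant. It consists of nonzero algebraic integers that are not roots of unity. By Kronecker's theorem it contains an element of modulus greater than one.

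Choose $(\lambda,s)$ with $N_{\lambda,s}\xi\ne0$ and $(|\lambda|,s)$ lexicographically maximal. The upper bound follows from the expansion of $A^j$.

For the lower bound, let $C'$ be large. If $j\ge(2|\xi|)^{C'}$, the term $i=s$ in $P_\lambda A^j\xi$ is at least twice the sum of the others, which gives the bound. For smaller $j$, use $N_{\lambda,s}A^j\xi=\lambda^jN_{\lambda,s}\xi$ and $j^s\le(2|\xi|)^{C'd}$. ∎

Write $R=\sum_kR_k$ with $R_k=\Delta_kR$. Then $\|R_k\|_\infty\le C2^{-\beta k}$, and the frequencies of $R_k$ satisfy $0<|\xi|\le C2^k$. By Lemma 7, for $j\ge1$ the function $\Delta_\ell U^jR_k$ vanishes unless

$$\big|\log_2(j^s|\lambda|^j)-\ell\big|\le C(k+1)$$

for one of finitely many pairs $(\lambda,s)$ with $|\lambda|>1$. This allows $O(k+1)$ values of $j$, uniformly in $\ell$. Therefore

$$\|\Delta_\ell u\|_\infty\le C\sum_k(k+1)\|R_k\|_\infty\le C.\qquad∎$$

## 6. Proof of Theorem 4

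We perturb $L$ so that two neighbouring balls are sent along different orbits of the slow factor $B$, long before they spread out in that factor. We shrink $\mathcal U$ so that the constants of Section 4 are uniform on it.

We use the standard Littlewood–Paley estimate

$$\|\Phi_r*u\|_p\le C_\Phi\sum_{\ell\ge0}\min\big(2^\ell r,(2^\ell r)^{-1}\big)\|\Delta_\ell u\|_p,\tag{12}$$

valid on the torus for $0<r\le1$ and $\Phi\in C_c^\infty(\mathbb R^4)$ of mean zero.

### The perturbation

The symmetric matrix $B$ has eigenvalues $\nu^{\pm1}$ with $\nu>6$. Let $e^u$ be a unit expanding eigenvector. The point $q=(\frac15,\frac25)\in\mathbb T^2$ is fixed by $B$. Viewing $R$ as a function of $y$, we have $R(q)\ne0=R(0)$.

Choose $y_*\ne0$ homoclinic to $0$. Choose $z$ with $B^jz\to0$ as $j\to-\infty$ and $B^jz\to q$ as $j\to+\infty$. For large $N$, regard $w=B^{-N}z$ as a vector of length $O(\nu^{-N})$.

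There is a small $\delta_0>0$ such that, for all large $N$,

$$\operatorname{dist}(B^jy_*,y_*)\ge\delta_0\quad(j\ne0),\qquad\operatorname{dist}(B^j(y_*+w),y_*)\ge\delta_0\quad(j\ge1).\tag{13}$$

Indeed, $y_*$ is not in the closure of $\{B^jy_*\}_{j\ne0}\cup\{B^jz\}_{j\in\mathbb Z}$, and each point $B^jy_*+B^{j-N}z$ with $j\geq1$ is within $O(\nu^{-N/2})$ of this set.

Let $D(t)$ be the disc of radius $t$ about $y_*$. Suppose $|w|\le\delta<\delta_0/10$. Fix $\zeta\in C_c^\infty(\mathbb R^2)$, equal to $1$ on $\{|y|\le3\}$ and supported in $\{|y|<4\}$. Let $G^t$ be the Hamiltonian flow of

$$\zeta\big((y-y_*)/\delta\big)\det(w,y-y_*),$$

with the sign convention that makes the vector field equal to $w$ on $D(3\delta)$. Then $G^1y=y+w$ on $D(2\delta)$, and $G^t$ is the identity outside $D(4\delta)$.

Put $x_*=e^u/4$. Fix a smooth $\tau:\mathbb T^2\to[0,1]$ that equals $0$ on $\{|x|\le\frac1{10}\}$ and $1$ on $\{|x-x_*|\le\frac1{10}\}$. Define

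$$f(x,y)=L\big(x,G^{\tau(x)}y\big).$$

This is a smooth volume-preserving diffeomorphism. It tends to $L$ in $C^\infty$ whenever $\nu^{-N}\delta^{-i}\to0$ for every $i$.

### Local averages of $u$

Call $y'\in D(\delta)$ *$m$-good* if

$$B^jy'\notin D(5\delta)\quad(0<|j|\le m),\qquad B^j(y'+w)\notin D(5\delta)\quad(0<j\le m).$$

Let $\varphi$ be a smooth even probability density on $\mathbb R^4$, supported in the ball of radius $\frac1{20}$. Put

$$\Phi=\varphi(\cdot+(x_*,0))-\varphi,\qquad k=\lceil\log_\nu(1/\delta)\rceil.$$

**Lemma 8.** *Suppose $f\in\mathcal U$, $m>k$ and $r=\nu^{-2m}$. If $L^mZ=(x',y')$, where $|x'|\le\frac1{20}$ and $y'$ is $m$-good, then*
$$\Phi_r*u(Z)=\sum_{j=1}^m\big[R(B^j(y'+w))-R(B^jy')\big]+O(k).$$
*The implied constant is independent of $\delta,N,m,Z$.*

*Proof.* For $\iota\in\{0,1\}$ put $Z_\iota=Z+\iota r(x_*,0)$. Then

$$\Phi_r*u(Z)=\varphi_r*u(Z_1)-\varphi_r*u(Z_0).$$

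Let $n=2m-k$, and follow a point $Z_\iota+r(\xi,\eta)$ with $|(\xi,\eta)|\le\frac1{20}$. For $0\le j\le n$ we have $|rB^j\eta|\le\nu^{j-2m}\le\delta$.

Since $y'$ is good, the $y$-coordinate avoids $D(4\delta)$ before time $m$, so until then the point follows $L$. At time $m$, its $x$-coordinate is within $\frac1{10}$ of $\iota x_*$ and its $y$-coordinate lies in $D(2\delta)$. The perturbation therefore translates the $y$-coordinate by exactly $\iota w$. By goodness again, the point then follows $L$ until time $n$.

Thus on each of the two balls, $f^n$ is $L^n$ followed by a translation. Moreover, for $j\le n$,

$$\varphi_r*U^jR(Z_\iota)=R(y_j^\iota)+O(\nu^{j-2m}),\qquad y_j^\iota=\begin{cases}B^{j-m}y',&j\le m,\\ B^{j-m}(y'+\iota w),&j>m.\end{cases}$$

Subtracting and summing over $j\le n$ gives the claimed sum, up to $O(1)$ and its last $k$ terms.

It remains to bound the times after $n$. Fix the stable components of $\xi$ and $\eta$. The map $f^n$ sends the resulting slice of $\varphi_r$ to a measure on an immersed plane

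$$(s_1,s_2)\mapsto Z'+(s_1e^u,s_2e^u).$$

Its density is $(h_1h_2)^{-1}\rho(s_1/h_1,s_2/h_2)$, where $h_1=\nu^{2m-2k}\ge1$, $h_2=\nu^{-k}$, and $\rho$ is uniformly $C^1$ with support in the unit ball.

A partition of unity splits this density into $O(h_1)$ pieces, each supported in a ball of radius $\frac12$ and with $C^1$ norm $O(h_1^{-1}\nu^{2k})$. The planes are uniformly transverse to the stable bundle of $f$, because $f$ is close to $L$. Lemma 5 and integration over the stable components give

$$|\varphi_r*U^{n+j}R(Z_\iota)|\le\min\big(1,C\nu^{2k}\theta^j\big).$$

The sum over $j\geq 0$ is $O(k)$. ∎

### Proof of (a)

Fix $\delta$, and then fix $N$ large enough that $f\in\mathcal U$. By (13), $y_*$ is $m$-good for every $m$. Since $B^jy_*\to0$ and $B^j(y_*+w)\to q$ exponentially fast, Lemma 8 gives

$$\|\Phi_{\nu^{-2m}}*u\|_\infty\ge m\sin(2\pi/5)-O(1).$$

By (12), this is incompatible with $\|\Delta_\ell u\|_\infty=o(\ell)$. ∎

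### Proof of (b)

Let $\delta\to0$, and take

$$N=\lceil\delta^{-1/2}\rceil,\qquad m=\lfloor c_2\delta^{-2}\rfloor,$$

where $c_2>0$ is a small constant chosen below. Then $f\to L$ in $C^\infty$. Let $y'$ be uniformly distributed in $D(\delta)$.

*Most points are good.* For each $j$, the probability of violating a condition at time $j$ is bounded as follows.

* If $|j|\le k-C$, it is zero by (13).
* If $|j|>k-C$, it is $O(\delta)$. To see this, enclose $D(\delta)$ in a square of side $2\delta$ parallel to the eigendirections. The map $B^j$ stretches one family of its slices into straight segments of length at least $c$. Such a segment has a fraction $O(\delta)$ of its length in any disc of radius $5\delta$.
* If $|j|\ge C'k$, it is $O(\delta^2)$. This follows from (EM) for $B$, applied to bump functions of width $O(\delta)$ that dominate the two discs.

Summing over $j$,

$$\mathbb P(y'\text{ is not }m\text{-good})\le Ck\delta+Cc_2.\tag{14}$$

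*The sum in Lemma 8 is often large.* We have $B^jw=B^{j-N}z$ and

$$R(y+q)-R(y)=2\sin(\pi/5)\cos(2\pi y_1+\pi/5).$$

So that sum equals $2\sin(\pi/5)\,W(y')+O(1)$, where

$$W(y')=\sum_{j=N}^m\cos\big(2\pi\,\omega_j\cdot y'+\pi/5\big),\qquad\omega_j=B^je_1.$$

For large $j$ we have $|\omega_{j+1}|\ge5|\omega_j|$. Hence a signed sum of two or four of these frequencies either cancels in pairs or has length at least $c\nu^N$.

The Fourier transform of the law of $y'$ at frequency $\omega$ is $O((\delta|\omega|)^{-1})$. Since $m^4\delta^{-1}\nu^{-N}\to0$, expanding the powers of $W$ gives

$$\mathbb E\,W^2=(\tfrac12+o(1))m,\qquad\mathbb E\,W^4\le3m^2+o(1).$$

By the Paley–Zygmund inequality, $\mathbb P(|W|\ge\sqrt m/2)\ge c_3$ for small $\delta$, where $c_3>0$ is absolute.

Choose $c_2$ so that the right side of (14) is less than $c_3/2$ for small $\delta$. Now $k=o(\sqrt m)$, and $L^m$ preserves volume. So Lemma 8 shows that $|\Phi_{\nu^{-2m}}*u|\ge c\sqrt m$ on a set of measure at least $c\delta^2\ge c'/m$. Therefore, for arbitrarily large $m$,

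$$\sup_{f\in\mathcal U}\|\Phi_{\nu^{-2m}}*u\|_p\ge c\,m^{\frac12-\frac1p}.$$

Each $\sup_{f\in\mathcal U}\|\Delta_\ell u\|_p$ is finite by Theorem 2(b). If these suprema were $o(\ell^{1/2-1/p})$, then (12) would contradict the last inequality. ∎
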